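\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\def\R{\mathbb R}\def\C{\mathbb C}\def\Q{\mathbb Q}\def\T{\mathbb T}
\def\cP{{\cal P}}\def\cM{{\cal M}_T}
\def\pf{\noindent{\bf Proof.}\quad}\def\qed{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{defin}{Definition}[section]
\newtheorem{thm}[defin]{Theorem}
\newtheorem{prop}[defin]{Proposition}
\newtheorem{lemma}[defin]{Lemma}
\newtheorem{cor}[defin]{Corollary}
\newtheorem{rem}[defin]{Remark}
\newtheorem{ex}[defin]{Example}

\begin{document}
\title{Sharp decomposition of analytic measures\\ on groups and measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let a locally compact abelian group with ordered dual act on a space of measures. Asmar and Montgomery-Smith showed that, for sup path attaining actions, an analytic measure is an unconditional sum of martingale differences. They deduced an F.\ and M.\ Riesz theorem under a further assumption on one-parameter subgroups. We find the best constant in the decomposition for complex multipliers, $\kappa=2.81\ldots$, remove the further assumption, and allow arbitrary orders. We also determine exactly when sup path attaining can be weakened to hypothesis (A), which suffices on the real line. This is possible if and only if the chain of archimedean classes of the order contains no copy of the rationals.

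A.M.S. Subject Classification: 43A17, 43A32, 60G46

Keywords: analytic measure, scattered order, best constant, F.\ and M.\ Riesz theorem
\end{abstract}

\section{Introduction}

The abstract versions of the F.\ and M.\ Riesz theorem assert that analyticity survives the Lebesgue decomposition. Helson and Lowdenslager \cite{hl} proved this on compact groups with ordered dual. De Leeuw and Glicksberg \cite{dg} and Forelli \cite{fo} proved it for actions of $\R$.

For actions of $\R$ on an abstract space of measures, Asmar and Montgomery-Smith \cite{am2} isolated a nondegeneracy condition, {\em hypothesis (A)}, and showed that it is exactly what makes analytic measures translate continuously. With Saeki \cite{ams} they then proved a transference principle under a stronger condition, {\em sup path attaining}. In \cite{am} they transferred Garling's inequality for Hardy martingales \cite{ga} to any group with a measurably ordered dual. The result, \cite[Theorem 5.1]{am}, is an unconditional decomposition $\mu=\sum\mu_\alpha$ of each analytic measure, with
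$$\Big\|\sum\pm\mu_\alpha\Big\|\le a\,c^3C\,\|\mu\|.$$
Here $a$ is an unspecified absolute constant, $c$ bounds the action, and $C$ is the sup path attaining constant. Assuming also that certain one-parameter subgroups act in a sup path attaining way, they deduced that operators commuting with the action preserve analyticity \cite[Theorem 6.4]{am}. We know of no later improvement of these two theorems.

We strengthen them in three ways, for arbitrary orders.
\begin{itemize}
\item The bound becomes $\kappa c^2\|\mu\|$, with no dependence on $C$, for all complex multipliers of modulus at most $1$. The number $\kappa=2.81\ldots$ is best possible for every order with infinitely many archimedean classes (Theorem \ref{main}).
\item The assumption on one-parameter subgroups is unnecessary, and the operator may intertwine the action with any other action (Theorem \ref{riesz}).
\item Both theorems hold under (A) alone when the chain of archimedean classes is scattered. For every other order, both can fail under (A) (Corollary \ref{dich}).
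\end{itemize}
We do not determine the best constant for real signs alone; see Remark \ref{signs}.

The number $\kappa$ and the function used to obtain it are due to Ba\~nuelos and Os\c ekowski \cite{bo}. They are the case $p=1$, $d=2$ of their sharp inequality for conformal martingales, which extends work of Borichev, Janakiraman and Volberg \cite{bjv} and follows Burkholder's method. What we add on this point is the passage to measures, and optimality for nonrandom multipliers on each group.

Section 2 describes orders. Section 3 studies a single martingale difference along its one-parameter subgroup, and Section 4 treats the constant $\kappa$. The decomposition is proved in Section 5 and applied in Section 6. Section 7 contains the counterexample. The rest of this section fixes notation.

Let $G$ be a locally compact abelian group with dual $\Gamma$. Fix a closed set $P\subset\Gamma$ with $P+P\subset P$ and $P\cup(-P)=\Gamma$. The closure of any order, measurable or not, is such a set. We write $L^1_c$ for the dense ideal of $f\in L^1(G)$ such that $\widehat f$ has compact support, and $\sigma[g]$ for the spectrum of $g\in L^\infty(G)$. On $G$, ``almost everywhere'' means locally almost everywhere.

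Let $M(\Sigma)$ be the space of complex measures on a $\sigma$-algebra $\Sigma$. Let $T$ be a representation of $G$ on $M(\Sigma)$ with $\|T_t\|\le c$. A measure $\mu$ is {\em weakly measurable}, written $\mu\in\cM$, if $t\mapsto T_t\mu(A)$ is Borel for every $A\in\Sigma$. For such $\mu$ and $\nu\in M(G)$, put $\nu*\mu(A)=\int T_{-t}\mu(A)\,d\nu(t)$. As in \cite{am}, we always assume that
\begin{equation}\label{comm}
T_t(\nu*\mu)=\nu*T_t\mu .
\end{equation}
This holds when the adjoints $T_t^*$ preserve the bounded measurable functions. It makes the closed subspace $\cM$ an $M(G)$-module with $\|\nu*\mu\|\le c\|\nu\|\|\mu\|$; see \cite[Section 1]{am}.

\begin{defin}\rm
A measure $\mu\in\cM$ is {\em weakly analytic} if $\sigma[t\mapsto T_t\mu(A)]\subset P$ for every $A\in\Sigma$.
\end{defin}
For measurable orders this agrees with the definition in \cite[Section 3]{am}.

\begin{defin}\rm
$T$ satisfies {\em hypothesis (A)} if the only $\mu\in\cM$ such that, for each $A\in\Sigma$, $T_t\mu(A)=0$ almost everywhere is $\mu=0$. It is {\em sup path attaining} if there is $C$ such that, for all $\mu\in\cM$,
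\begin{equation}\label{spa}
\|\mu\|\le C\sup\{\|f*\mu\|:\ f\in L^1_c,\ \|f\|_1\le1\}.
\end{equation}
\end{defin}
By duality, the supremum in (\ref{spa}) equals $\sup_{|h|\le1}{\rm ess\,sup}_t|\int h\,dT_t\mu|$, which is the form used in \cite{ams,am}. Clearly (\ref{spa}) implies (A).

\section{Orders and their chains of subgroups}

For measurable orders, the following structure is described in \cite[Section 2]{am}. A short argument covers every $P$.

\begin{prop}
There are an open subgroup $C_0$ and a continuous homomorphism $\psi_0:\Gamma\to\R$ such that $P\cap C_0=C_0\cap\{\psi_0\ge0\}$. Every other coset of $C_0$ lies in one of $P,-P$ and misses the other. Thus $P$ induces a total order on $\Gamma/C_0$.
\end{prop}
\pf The image $P'$ of $P$ is a closed total order on $\Gamma'=\Gamma/(P\cap-P)$. A closed subsemigroup of a compact group is a group, so $\Gamma'$ has no nontrivial compact subgroup. By \cite[(24.30)]{hr}, $\Gamma'=\R^n\times\Delta$ with $\Delta$ discrete.

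A connected subset of $\Gamma'\setminus\{0\}$ lies in exactly one of $P',-P'$. Hence $n\le1$, each nontrivial coset of $\R^n$ has a single sign, and $P'\cap\R$ is a half-line if $n=1$. Let $C_0$ be the preimage of $\R^n$, and let $\psi_0$ be the projection onto $\R^n$ with the appropriate sign. \qed

Let $\Pi$ be the chain of nonzero archimedean classes of $\Gamma/C_0$, ordered by increasing size. For $\alpha\in\Pi$, let $C_\alpha$ and $D_\alpha$ be the open subgroups formed by $C_0$ and the elements of class $\le\alpha$ and $<\alpha$, respectively. H\"older's theorem embeds the ordered group $C_\alpha/D_\alpha$ in $\R$. Since $\R$ is divisible, the embedding extends to a homomorphism $\psi_\alpha:\Gamma\to\R$. It is continuous because it vanishes on $D_\alpha$.

Put $\Pi_0=\{0\}\cup\Pi$, with $0$ as least element, and $D_0=\emptyset$. The sets $C_\alpha\setminus D_\alpha$, $\alpha\in\Pi_0$, form an open partition of $\Gamma$, and
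\begin{equation}\label{slice}
P\cap(C_\alpha\setminus D_\alpha)=(C_\alpha\setminus D_\alpha)\cap\{\psi_\alpha\ge0\}.
\end{equation}
Define $\phi_\alpha:\R\to G$ by $\gamma(\phi_\alpha(s))=e^{is\psi_\alpha(\gamma)}$.

For an open subgroup $D$, let $m_D$ be the normalized Haar measure of its compact annihilator $D^\perp$, so that $\widehat{m_D}=1_D$. Put $d_0=m_{C_0}$ and $d_\alpha=m_{C_\alpha}-m_{D_\alpha}$. The {\em blocks} of $\mu\in\cM$ are
$$\mu_\alpha=d_\alpha*\mu\qquad(\alpha\in\Pi_0).$$
The block $\mu_\alpha$ is fixed by $C_\alpha^\perp$, and hence by $\phi_\beta(\R)$ for every $\beta>\alpha$. Each $f\in L^1_c$ is the sum of the finitely many nonzero functions $f*d_\alpha$.

\begin{defin}\rm
$\Pi$ is {\em scattered} if it has no subset order isomorphic to $\Q$.
\end{defin}
This includes all finite chains, all well-ordered chains, and their reverses. It excludes the lexicographic order on the dual of $\T^\Q$.

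\begin{rem}\label{indep}\rm
Let $\gamma_j\in P\cap(C_{\alpha_j}\setminus D_{\alpha_j})$, for distinct $\alpha_j\in\Pi$. These characters are independent modulo $C_0$. So $t\mapsto(\gamma_j(t))_j$ maps $C_0^\perp$ onto the corresponding torus and preserves Haar measure. If $g$ is invariant under $D_{\alpha_j}^\perp$, then $\gamma_jg$ has spectrum in $\gamma_j+D_{\alpha_j}$, which lies in $P\cap(C_{\alpha_j}\setminus D_{\alpha_j})$.
\end{rem}

\section{Analyticity along one-parameter subgroups}

In this section $T$ satisfies (A) and $\mu$ is weakly analytic. Hypothesis (A) gives
\begin{equation}\label{A}
\eta\in\cM\ \mbox{ and }\ f*\eta=0\ \mbox{ for all }f\in L^1_c\quad\Longrightarrow\quad\eta=0 .
\end{equation}
In particular, $\nu*\mu=0$ whenever $\widehat\nu$ vanishes on a neighborhood of $P$. Indeed, for $f\in L^1_c$ the transform of $f*\nu$ then has compact support disjoint from $P$, so $f*\nu*\mu=0$.

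We need two standard tools. The first makes the action isometric.

\begin{lemma}\label{renorm}
There are a representation $R$ of $G$ by lattice isometries of a space $L^1(\rho)$, and a linear map $J:M(\Sigma)\to L^1(\rho)$, such that $JT_t=R_tJ$ and $c^{-1}\|\eta\|\le\|J\eta\|\le c\|\eta\|$.
\end{lemma}
\pf Take an invariant mean on $\ell^\infty(G)$. Give a bounded function $\varphi:G\to M(\Sigma)$ the seminorm equal to the mean of $\|\varphi(\cdot)\|$. This lattice seminorm is additive on positive elements. By Kakutani's theorem \cite[1.b.2]{lt}, the completed quotient is a space $L^1(\rho)$. Let $R$ be translation, and let $J\eta$ be the class of $t\mapsto T_t\eta$. \qed

The second is an inequality of Haagerup and Pisier \cite{hp}, whose commutative case is short.

\begin{lemma}\label{hp}
Let $f$ be a bounded holomorphic function from the unit disc to $L^1(\rho)$, continuous up to the circle except possibly at one point. Then, with normalized measure on $\T$,
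$$\|f(0)\|^2+\frac12\Big(\int_\T\|f-f(0)\|\Big)^2\le\Big(\int_\T\|f\|\Big)^2 .$$
\end{lemma}
\pf For scalar $f$ with $\|f\|_1=1$, write $f=gh$ with $g,h$ of norm $1$ in $H^2$. Put $a=|g(0)|$ and $b=|h(0)|$. Then
$$\|f-f(0)\|_1\le\sqrt{1-a^2}+a\sqrt{1-b^2}\le\sqrt{2(1-a^2b^2)},$$
as required. In general, apply the scalar case pointwise to the power series of $f(r\,\cdot)$, integrate against $\rho$ using Minkowski's inequality, and let $r\to1$. \qed

For $k\in L^1(\R)$, let $k^\alpha$ be the image of $k(s)\,ds$ under $\phi_\alpha$. Its Fourier transform is $\widehat k\circ\psi_\alpha$. Let $p_y$ be the Poisson kernel of the upper half-plane, and put
$$\Theta_\alpha(x+iy)=T_{\phi_\alpha(x)}(p_y^\alpha*\mu_\alpha)\qquad(y>0).$$
For $G=\R$, the first limit below is a theorem of \cite{am2}.

\begin{prop}\label{poisson}
(i) If $\widehat k=0$ on $[0,\infty)$, then $k^\alpha*\mu_\alpha=0$.\\
(ii) $\Theta_\alpha$ is bounded and holomorphic.\\
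(iii) $\Theta_\alpha(iy)\to\mu_\alpha$ in norm as $y\to0$. Hence $s\mapsto T_{\phi_\alpha(s)}\mu_\alpha$ is norm continuous.\\
(iv) If $\alpha\ne0$, then $\Theta_\alpha(iy)\to0$ in norm as $y\to\infty$.
\end{prop}
\pf (i) Put $k_\delta(s)=e^{-i\delta s}k(s)$ for $\delta>0$. By (\ref{slice}), the transform of $k_\delta^\alpha*d_\alpha$ vanishes on a neighborhood of $P$. So $k_\delta^\alpha*\mu_\alpha=0$, and we let $\delta\to0$.

(ii) We have $\Theta_\alpha(z)=k_z^\alpha*\mu_\alpha$, where $k_z(s)=p_y(s+x)$ and $z=x+iy$. The map $z\mapsto k_z\in L^1(\R)$ is bounded and of class $C^1$. Also $\widehat{k_z}(\lambda)=e^{i\lambda z}$ for $\lambda\ge0$. So (i) applies to $\partial_{\bar z}k_z$.

(iii) and (iv). Put $\Theta=J\Theta_\alpha$. Then $N(y)=\|\Theta(x+iy)\|$ does not depend on $x$. Let $0<y<y'$ and $b=(y'-y)/2$. Translation invariance and the Poisson formula give
\begin{align*}
\int\|\Theta(s+iy)-\Theta(iy+ib)\|\,p_b(s)\,ds
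&=\int\|\Theta(iy)-\Theta(-s+iy+ib)\|\,p_b(s)\,ds\\
&\ge\|\Theta(iy)-\Theta(iy')\|.
\end{align*}
Transfer Lemma \ref{hp} conformally to the half-plane $\{{\rm Im}\,z>y\}$, with base point $i(y+b)$. We get
$$\tfrac12\|\Theta(iy)-\Theta(iy')\|^2\le N(y)^2-N\big(\tfrac{y+y'}2\big)^2 .$$
Thus the bounded function $N$ is nonincreasing, and $\Theta_\alpha(iy)$ is Cauchy both as $y\to0$ and as $y\to\infty$.

We identify the limits by (\ref{A}). Let $f\in L^1_c$. As $y\to0$, we have $f*p_y^\alpha\to f$ in $L^1(G)$, so the first limit is $\mu_\alpha$. The orbit in (iii) is then a uniform limit of the continuous functions $s\mapsto\Theta_\alpha(s+iy)$.

If $\alpha\neq0$, then $f*d_\alpha$ is a finite sum of functions $f_j$, each with spectrum in one coset of $D_\alpha$. On that coset $\psi_\alpha$ has a constant value $\lambda_j\ne0$. Hence $f_j*p_y^\alpha=e^{-y|\lambda_j|}f_j\to0$ as $y\to\infty$, and the second limit is $0$. \qed

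\section{The constant $\kappa$}

Let $\ell(r)=\sum_{k\ge0}b_kr^k=1-r-r^2/4-\cdots$, where $b_0=1$ and $b_{k+1}=b_k(k^2+k-1)/(k+1)^2$. On $[0,1)$ this function solves Legendre's equation
\begin{equation}\label{leg}
r(1-r)\ell''+(1-2r)\ell'+\ell=0 .
\end{equation}
Since $-1/4\le b_k<0$ for $k\ge2$, the function $\ell$ is decreasing and concave, and it has a single zero $r_0$, which lies in $(1/2,1)$. Numerically $r_0=0.737\ldots$. Define
$$\kappa=\frac{r_0}{1-r_0}=2.81\ldots .$$

For $x>0$ and $y\ge0$, put $r=y/(x+y)$ and $W(x,y)=-(x+y)\ell(r)$. Then $W_x=-\ell+r\ell'$ and $W_y=-\ell-(1-r)\ell'$. Using (\ref{leg}), we find
$$\frac{W_x}x+\frac{W_y}y=\frac{\ell''}{x+y}=-(W_{xx}-2W_{xy}+W_{yy}),\qquad W_{xy}=\frac{r(1-r)\ell''}{x+y}\le0 .$$
Let $|\epsilon|=1$, $x=|z|>0$, $y=|w|>0$ and $\vartheta=\arg(\epsilon z\bar w)$. At $\lambda=0$ we obtain
\begin{align}
\Delta_\lambda W(|z+\lambda|,|w+\epsilon\lambda|)
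&=W_{xx}+W_{yy}+\frac{W_x}x+\frac{W_y}y+2W_{xy}\cos\vartheta\nonumber\\
&=2W_{xy}(1+\cos\vartheta).\label{lap}
\end{align}
Near $y=0$ the function $W$ is real analytic, and $W_y(x,0)=0$. So $W(|z|,|w|)$ is $C^2$ on $\{z\ne0\}$, and the Laplacian in (\ref{lap}) is $0$ when $w=0$.

The next lemma is the part of \cite{bo} that we use. Put $\beta=-(1+\kappa)/\ell'(r_0)>0$ and
$$U(x,y)=\begin{cases}\beta W(x,y),& y<\kappa x,\\ y-\kappa x,& y\ge\kappa x.\end{cases}$$

\begin{lemma}\label{U}
$U$ is Lipschitz and positively homogeneous on $[0,\infty)^2$. It satisfies $U(x,y)\ge y-\kappa x$ and $U(x,x)\le0$. For $z,w\in\C$ and $|\epsilon|=1$, the function $\lambda\mapsto U(|z+\lambda|,|w+\epsilon\lambda|)$ is superharmonic on $\C$.
\end{lemma}
\pf We have $y-\kappa x=(x+y)(1+\kappa)(r-r_0)$, and $(1+\kappa)(r-r_0)$ is the tangent at $r_0$ to the convex function $-\beta\ell$. This gives the majorization, and shows that the two formulas join in a $C^1$ way. Also $U(x,x)\le0$ because $r_0>1/2$.

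Away from the points $-z$ and $-w/\epsilon$, the function of $\lambda$ has a locally Lipschitz gradient. Where $y<\kappa x$, its Laplacian is nonpositive by (\ref{lap}). Where $y>\kappa x$, its Laplacian is $1/y-\kappa/x<0$. The set where $y=\kappa x$ is a circle or a point. So the function is superharmonic off two points, and these are removable by continuity. \qed

In the extremal process of \cite{bo}, the multiplier depends on the path. We need constant multipliers. So we let them cycle through the roots of unity, and let each path wait for a suitable one.

\begin{prop}\label{extremal}
For every $\kappa'<\kappa$ there are an integer $n$, constants $\epsilon_k\in\T$, and bounded Borel functions $v_k=v_k(\zeta_1,\dots,\zeta_{k-1})$ on $\T^n$ such that
$$\Big\|\sum_{k=1}^n\epsilon_kv_k\zeta_k\Big\|_1>\kappa'\Big\|1+\sum_{k=1}^nv_k\zeta_k\Big\|_1 .$$
\end{prop}
\pf Fix $\max(\kappa',1)<\kappa_1<\kappa_2<\kappa$. Choose $\delta>0$ so small that
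$$\Phi(z,w)=-W(|z|,|w|)-\delta|z|$$
is nonnegative on the cone $|w|\le\kappa_2|z|$. On this cone $|z|\,|W_{xy}|$ is bounded.

Call $\epsilon\in\T$ {\em admissible} at $(z,w)$ if $w=0$ or $|\arg(-\epsilon z\bar w)|\le\pi/N$. Some $N$th root of unity is always admissible. By (\ref{lap}), we can fix $N$ so large that, on the cone and for admissible $\epsilon$,
$$\Delta_\lambda\Phi(z+\lambda,w+\epsilon\lambda)\big|_{\lambda=0}\le-\frac{\delta}{2|z|}.$$
Now use Taylor's formula on the compact set $\{|z|=1,\ |w|\le\kappa_1\}$, and homogeneity. We obtain $\eta\in(0,1)$ such that, whenever $|w|<\kappa_1|z|$ and $\epsilon$ is admissible, the points $(z+\eta z\zeta,w+\epsilon\eta z\zeta)$, $\zeta\in\T$, lie in the cone and
\begin{equation}\label{step}
\int_\T\Phi(z+\eta z\zeta,w+\epsilon\eta z\zeta)\le\Phi(z,w)-\frac{\delta\eta^2}{16}|z| .
\end{equation}

Put $\epsilon_k=e^{2\pi ik/N}$, $f_0=1$ and $g_0=0$. Let $A_k$ be the set where $|g_{k-1}|<\kappa_1|f_{k-1}|$ and $\epsilon_k$ is admissible at $(f_{k-1},g_{k-1})$. Define
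$$v_k=\eta f_{k-1}1_{A_k},\qquad f_k=f_{k-1}+v_k\zeta_k,\qquad g_k=g_{k-1}+\epsilon_kv_k\zeta_k .$$
Since $\Phi(f_k,g_k)\ge0$, inequality (\ref{step}) gives $\sum_k\int_{A_k}|f_{k-1}|<\infty$.

A point of $B_n=\{|g_n|<\kappa_1|f_n|\}$ belongs to $A_k$ for some $k\in(n,n+N]$. For the first such $k$ we have $f_{k-1}=f_n$ at that point. Hence $\int_{B_n}|f_n|\to0$, and so $\|g_n\|_1\ge\kappa_1\|f_n\|_1-o(1)$. Finally $\|f_n\|_1\ge\int f_n=1$, so a large $n$ works. \qed

\section{Decomposition of Analytic Measures}

\begin{thm}\label{main}
Suppose that either\\
(a) $T$ is sup path attaining, or\\
(b) $T$ satisfies (A) and $\Pi$ is scattered.\\
Let $\mu$ be weakly analytic. Then only countably many blocks $\mu_\alpha$ are nonzero, and $\mu=\sum_{\alpha\in\Pi_0}\mu_\alpha$ unconditionally in norm. For all complex $\epsilon_\alpha$ with $|\epsilon_\alpha|\le1$,
\begin{equation}\label{sharp}
\Big\|\sum_{\alpha\in\Pi_0}\epsilon_\alpha\mu_\alpha\Big\|\le\kappa c^2\|\mu\| .
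\end{equation}
If $\Pi$ is infinite, then $\kappa$ cannot be replaced by a smaller number, even when $G$ acts on its own measures by translation and $\mu$ is absolutely continuous.
\end{thm}

In place of the transference principle, we work directly with the measures. The main step concerns finite sums, and it needs only (A).

\begin{thm}\label{finite}
Suppose that $T$ satisfies (A) and $\mu$ is weakly analytic. For finite $F\subset\Pi_0$ and $|\epsilon_\alpha|\le1$,
$$\Big\|\sum_{\alpha\in F}\epsilon_\alpha\mu_\alpha\Big\|\le\kappa c^2\Big\|\sum_{\alpha\in F}\mu_\alpha\Big\| .$$
\end{thm}
\pf By convexity we may assume that $|\epsilon_\alpha|=1$. For $f,g\in L^1(\rho)$, put
$$B(f,g)=\int U(|f|,|g|)\,d\rho .$$
This functional is Lipschitz. It satisfies $B(R_tf,R_tg)=B(f,g)$, because lattice isometries commute with continuous positively homogeneous functions \cite[Section 1.d]{lt}.

Fix $\alpha\in F$. Let $f$ and $g$ be the sums of $J\mu_\beta$ and of $\epsilon_\beta J\mu_\beta$, respectively, over $\beta\in F$ with $\beta<\alpha$. We claim that
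\begin{equation}\label{mono}
B(f+J\mu_\alpha,\ g+\epsilon_\alpha J\mu_\alpha)\le B(f,g).
\end{equation}
If $\alpha=0$, then $f=g=0$, and the claim follows from $U(x,x)\le0$. If $\alpha\ne0$, consider the bounded continuous function
$$b(z)=B\big(f+J\Theta_\alpha(z),\ g+\epsilon_\alpha J\Theta_\alpha(z)\big)\qquad({\rm Im}\,z>0).$$
Locally $J\Theta_\alpha$ is an absolutely convergent power series in $L^1(\rho)$. It is therefore holomorphic in $z$ at $\rho$-almost every point. By Lemma \ref{U} and Fubini's theorem, $b$ is superharmonic.

Since $\phi_\alpha(\R)$ fixes $f$ and $g$, the function $b$ depends only on $y={\rm Im}\,z$. So it is a bounded concave function of $y\in(0,\infty)$, and hence is nondecreasing. By Proposition \ref{poisson}, its limits at $0$ and $\infty$ are the left and right sides of (\ref{mono}).

Apply (\ref{mono}) to the elements of $F$ in increasing order, and use $U(x,y)\ge y-\kappa x$. We get
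$$\Big\|J\sum_F\epsilon_\alpha\mu_\alpha\Big\|-\kappa\Big\|J\sum_F\mu_\alpha\Big\|\le B(0,0)=0 .$$
Lemma \ref{renorm} finishes the proof. \qed

\begin{lemma}\label{crit}
Under the hypotheses of Theorem \ref{finite}, suppose that the finite sums $\sum_{\alpha\in F}\mu_\alpha$ are bounded. Then $\mu=\sum\mu_\alpha$ unconditionally, with countably many nonzero terms, and (\ref{sharp}) holds.
\end{lemma}
\pf By Theorem \ref{finite}, every countable subseries is weakly unconditionally Cauchy. Since $M(\Sigma)$ contains no copy of $c_0$, every such subseries converges unconditionally \cite{bp}. So only countably many terms are nonzero, and the whole series converges to some $\nu\in\cM$. All blocks of $\mu-\nu$ vanish, so $\mu=\nu$ by (\ref{A}). Now let $F$ increase in Theorem \ref{finite}. \qed

\noindent{\bf Proof of Theorem \ref{main}.}\quad
{\em Case (a).} For $f\in L^1_c$, the weakly analytic measure $f*\mu$ is the sum of its finitely many nonzero blocks $f*\mu_\alpha$. By Theorem \ref{finite}, for every finite $F$,
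$$\Big\|f*\sum_{\alpha\in F}\mu_\alpha\Big\|\le\kappa c^2\|f*\mu\|\le\kappa c^3\|f\|_1\|\mu\| .$$
By (\ref{spa}) the finite sums are bounded, and Lemma \ref{crit} applies.

{\em Case (b).} We use Hausdorff's method of condensing a chain. Call an interval $I\subset\Pi_0$ {\em good} if the sums $\sum_{\alpha\in F}\mu_\alpha$ over finite $F\subset I$ are bounded.

The indicator of $\bigcup_{\alpha\in I}(C_\alpha\setminus D_\alpha)$ is the indicator of an open subgroup, or the difference of two such indicators. So it is the transform of a measure $d_I$ with $\|d_I\|\le2$. Apply Lemma \ref{crit} to $d_I*\mu$. It shows that on every good interval the sums have the {\em same} bound $2\kappa c^3\|\mu\|$.

Write $\alpha\sim\beta$ if the closed interval between $\alpha$ and $\beta$ is good. Points are good, and so are subintervals of good intervals. An interval that is the union of two good intervals is also good. Hence $\sim$ is an equivalence relation whose classes are intervals. By the uniform bound, each class is good.

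Suppose that there is more than one class. The classes cannot be densely ordered, since their representatives would then contain a copy of $\Q$. So two classes are adjacent. Their union is a good interval, which is a contradiction. Thus $\Pi_0$ is good, and Lemma \ref{crit} applies.

{\em Optimality.} Let $\kappa'<\kappa$, and take $n,\epsilon_k,v_k$ from Proposition \ref{extremal}. Choose $\alpha_1<\dots<\alpha_n$ in $\Pi$, and characters $\gamma_k$ as in Remark \ref{indep}. Since $P\cap C_0$ has interior, there is a nonzero $v\in L^1(G)$ with $\widehat v$ supported in $P\cap C_0$. This function is invariant under $C_0^\perp$. Put
$$f=v+\sum_{k=1}^n v\,v_k(\gamma_1,\dots,\gamma_{k-1})\,\gamma_k .$$
By Remark \ref{indep}, $\widehat f$ is supported in $P$, and the displayed terms are the blocks of $f$. The same remark, with integration over cosets of $C_0^\perp$, gives
$$\|v\cdot h(\gamma_1,\dots,\gamma_n)\|_1=\|v\|_1\|h\|_{L^1(\T^n)}$$
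for bounded Borel $h$. Hence $\|\sum_k\epsilon_kd_{\alpha_k}*f\|_1>\kappa'\|f\|_1$. Since $c=1$ for translations, the proof is complete. \qed

\begin{rem}\label{signs}\rm
For $|\epsilon|=1$ we have $\epsilon=\frac14\int_0^{2\pi}e^{is}\,{\rm sgn\,Re}(\epsilon e^{-is})\,ds$. So, for translations and infinite $\Pi$, the best constant for multipliers $\pm1$ lies between $2\kappa/\pi$ and $\kappa$. We do not know its value. Nor do we claim that the factor $c^2$ is optimal when $c>1$.
\end{rem}

\section{Generalized F. and M. Riesz Theorems}

Weak analyticity tests the orbit of $\mu$ only against sets $A\in\Sigma$. The next theorem shows that it may be tested against any functional that gives a measurable function. Unlike \cite[Theorem 6.4]{am}, it assumes nothing about the restrictions of $T$ to the groups $\phi_\alpha(\R)$.

\begin{thm}\label{riesz}
Assume (a) or (b) of Theorem \ref{main}, and let $\mu$ be weakly analytic.\\
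(i) If $\xi\in M(\Sigma)^*$ and $u(t)=\xi(T_t\mu)$ is Haar measurable, then $\sigma[u]\subset P$.\\
(ii) Let $T'$ be any representation of $G$ on a space $M(\Sigma')$. Let $\cP:M(\Sigma)\to M(\Sigma')$ be a bounded operator with $\cP T_t=T'_t\cP$ for all $t$. If $\cP\mu$ is weakly measurable, then it is weakly analytic.
\end{thm}
\pf Part (ii) is part (i) with $\xi(\eta)=\cP\eta(A)$. To prove (i), we first show that each block lies in the closed linear span of the orbit of $\mu$.

Let $I$ be a nonempty initial segment of $\Pi_0$, and let $\delta>0$. By Theorem \ref{main}, there is a finite $F\subset\Pi_0\setminus I$ with $\|\sum_{\alpha\notin I\cup F}\mu_\alpha\|<\delta$. For $\alpha\in F$, Proposition \ref{poisson} shows that $p_y^\alpha*\mu_\alpha$ is a Bochner integral and tends to $0$ as $y\to\infty$. So there is a finitely supported probability measure $a_\alpha$ on $\phi_\alpha(\R)$ with $\|a_\alpha*\mu_\alpha\|<\delta/|F|$.

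Let $a$ be the convolution of these measures. It fixes $\mu_\beta$ for every $\beta\in I$. Therefore
$$\Big\|a*\mu-\sum_{\beta\in I}\mu_\beta\Big\|\le2c\delta .$$
So the sum over any initial segment lies in the closed span of the orbit. Taking differences, the same holds for each block.

It follows that $u_\alpha(t)=\xi(T_t\mu_\alpha)$ is a uniform limit of linear combinations of translates of $u$. Hence $u_\alpha$ is Haar measurable. Since $u=\sum u_\alpha$ uniformly, it remains to show that $\sigma[u_\alpha]\subset P$.

The function $u_\alpha$ is invariant under $C_\alpha^\perp$, so $\sigma[u_\alpha]\subset C_\alpha$. Bochner integrals commute with $\xi$, so
$$k^\alpha*u_\alpha(t)=\xi\big(T_t(k^\alpha*\mu_\alpha)\big)\qquad(k\in L^1(\R)).$$
Proposition \ref{poisson}(i) now gives $\sigma[u_\alpha]\subset\{\psi_\alpha\ge0\}$. If $\alpha\neq0$ and $f\in L^1(G)$ has $\widehat f$ supported in $D_\alpha$, then $f*u_\alpha=f*p_y^\alpha*u_\alpha$. This tends to $0$ by Proposition \ref{poisson}(iv). So $\sigma[u_\alpha]$ misses $D_\alpha$, and (\ref{slice}) completes the proof. \qed

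Weak measurability of $\cP\mu$ is automatic when all measures are weakly measurable, as in the settings of \cite{hl,dg,fo}. This proviso does not appear in the statement of \cite[Theorem 6.4]{am}, but it is needed there too.

\begin{ex}\rm
Let $G=\T^2$, and order its dual lexicographically with the second coordinate dominant. Let $\chi$ be a discontinuous character of $\T$. On $M(\T^2)\oplus_1\C$, put $T_t(\eta,b)=(\eta(\cdot\,t),\chi(t_1)t_2b)$. This representation and its restrictions to all one-parameter subgroups are sup path attaining. The bounded operator
$$\cP(\eta,b)=\Big(0,\ \sum_{x\in\T}\overline{\chi(x)}\int_{\{x\}\times\T}\bar\omega_2\,d\eta(\omega)\Big)$$
commutes with $T$. If $m$ is Haar measure on $\T$, then $\mu=(\delta_1\otimes\omega_2m,0)$ is weakly analytic. But $\cP\mu=(0,1)$ is not weakly measurable.
\end{ex}

\section{Orders that are not scattered}

It is natural to ask whether (A) suffices for every order. It does not.

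\begin{thm}\label{counter}
Suppose that $\Pi$ is not scattered, and let $c>1$. There are representations $T$ and $T'$ of $G$, bounded by $c$ and satisfying (\ref{comm}) and (A), with the following properties.\\
(i) Some weakly analytic $\mu$ for $T$ is not in the closed linear span of its blocks.\\
(ii) For $T'$ there are a weakly analytic $\mu'$ and a bounded commuting operator $\cP$ such that $\cP\mu'$ is weakly measurable but not weakly analytic.
\end{thm}

We start from a $\sigma$-algebra that is too coarse to satisfy (A). We then attach ordinary Borel measures that restore (A) while keeping one chosen measure analytic.

\medskip
\pf {\em Step 1: a coarse $\sigma$-algebra.} Choose $\alpha_q\in\Pi$ strictly increasing in $q\in\Q$, and characters $\gamma_q$ as in Remark \ref{indep}. Put $K=\T^\Q$ and $\theta(t)=(\gamma_q(t))_q\in K$. Let $x_{<q}$ denote the image of $x\in K$ in $K_q=\T^{\{r<q\}}$. On $\Omega_0=K\times K$, let $\Sigma_0$ be generated by the sets
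$$E(q,\tau,A)=\{(x,\omega):\ x_{<q}=\tau,\ (\omega_{<q},x_q\omega_q)\in A\},$$
where $q\in\Q$, $\tau\in K_q$, and $A\subset K_q\times\T$ is Borel. The intersection of two generators is a generator. Put $V(q,\tau)=\{x_{<q}=\tau\}$.

For $u\in M(\Sigma_0)$, the formula $u_{q,\tau}(A)=u(E(q,\tau,A))$ defines Borel measures with $\sum_\tau\|u_{q,\tau}\|\le\|u\|$. Put $T^0_tu(E)=u(E\cdot(\theta(t),1))$. For each $q$, only countably many $u_{q,\tau}$ are nonzero. So $t\mapsto T_t^0u(E)$ is Borel when $E$ is a generator. By Dynkin's lemma, every $u$ is weakly measurable.

For each finitely supported integer family $n=(n_r)_{r\le q}$, put
$$\Lambda_{q,n}u=\sum_\tau\widehat{u_{q,\tau}}(n)\,\delta_\tau\in M(K_q).$$
Let $Y$ be the $\ell^1$-sum of copies of $M(K_q)$, indexed by the countably many pairs $(q,n)$. On the copy with index $(q,n)$, put
$$T^1_ty(A)=\gamma_q(t)^{n_q}\,y(A\,\theta(t)_{<q}).$$
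Then $\Lambda_{q,n}T^0_t=T^1_t\Lambda_{q,n}$.

{\em Step 2: an almost injective operator.} Choose $a_q\in[0,1]$ such that $\sum_qa_q^2<\infty$, but $\sum_{q\in I}a_q=\infty$ for every nonempty open interval $I$. For example, take disjoint sequences, one inside each interval with rational endpoints. Give the $k$th term of the $j$th sequence the value $2^{-j}/k$, and give all other rationals the value $0$.

Let $h(\omega)=\prod_q(1+a_q\omega_q)\in L^2(K)$. Then $\widehat h(0)=1$ and $|\widehat h|\le1$, and $\widehat h(n)=0$ unless all entries of $n$ are $0$ or $1$. Define
$$S_{q,n}=\begin{cases}\Lambda_{q,n},&n_q\ne0,\\ \Lambda_{q,n}-\widehat h(n)\Lambda_{q,0},&n_q=0.\end{cases}$$
Let $S=(w_{q,n}S_{q,n}):M(\Sigma_0)\to Y$, with positive weights so small that $\|S\|\le(c-1)/2$. Then $ST^0_t=T^1_tS$, and each $Su$ is discrete. We claim that
\begin{equation}\label{inj}
Su=0\ \mbox{ and }\ u(\Omega_0)=0\quad\Longrightarrow\quad u=0 .
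\end{equation}

Suppose that $Su=0$ and $u(V(s,\tau))=p\ne0$ for some $s$ and $\tau$. For $q\le s$, write $V_q=V(q,\tau_{<q})$. These sets decrease to $V_s$ as $q\uparrow s$. So there is $s'<s$ with $|u(V_r)|\ge|p|/2$ for $s'<r\le s$.

Let $s'<q<r\le s$, and let $e_q$ be the unit family at $q$. The equations $S_{q,e_q}u=0$ and $S_{r,e_q}u=0$ give
$$\int_{V_q}\overline{x_q\omega_q}\,du=0,\qquad\int_{V_r}\overline{\omega_q}\,du=a_q\,u(V_r).$$
Since $x_q=\tau_q$ on $V_r$, it follows that $a_q|p|/2\le|u|(V_q\setminus V_r)$. Sum this over the consecutive pairs of an arbitrary finite sequence $s'<q_1<\dots<q_k<s$, followed by $s$. We get $\sum_{s'<q<s}a_q\le2\|u\|/|p|$, contrary to the choice of $(a_q)$.

Hence every $\Lambda_{q,0}u$ vanishes, and then so does every $\Lambda_{q,n}u$. So $u$ vanishes on all generators, and Dynkin's lemma gives (\ref{inj}).

{\em Step 3: the representation.} The space $M(\Sigma_0)\oplus_1Y$ is the space $M(\Sigma)$ of a disjoint union. On it, $\widetilde T=T^0\oplus T^1$ satisfies (\ref{comm}), and every element is weakly measurable for $\widetilde T$. Write $y=y_d+y_c$ for the discrete and continuous parts of $y\in Y$, and put
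$$Z=\{(u,y):\ y_d=Su\},\qquad Q(u,y)=(u,\ y_c+Su).$$
Then $Q$ is a bounded projection onto the $\widetilde T$-invariant subspace $Z$.

This subspace is also stable under $\widetilde T$-convolution by any $\nu\in M(G)$. Indeed, let $(u,y)\in Z$, and let $\tau$ be a point of one of the copies of $K_q$. The functional $u\mapsto Su(\{\tau\})$ is integration against a bounded $\Sigma_0$-measurable function. Hence
$$\nu*y(\{\tau\})=\int ST^0_{-t}u(\{\tau\})\,d\nu(t)=S(\nu*u)(\{\tau\}).$$

Compose $\gamma_1$ with a discontinuous character of $\T$. The resulting character $\chi$ of $G$ is discontinuous, and hence not Borel. Define the representation
$$T_t=\widetilde T_tQ+\chi(t)({\rm Id}-Q).$$
It satisfies $\|T_t\|\le1+2\|S\|\le c$. Its weakly measurable elements are exactly those of $Z$, and on $Z$ it agrees with $\widetilde T$. So (\ref{comm}) holds.

To check (A), let $(u,y)\in Z$ satisfy the vanishing condition in that hypothesis. Testing the orbit of a component of $y$ against a character of $K_q$ gives a continuous function of $t$, which must vanish. So $y=0$, and hence $Su=0$. Also $u(\Omega_0)=T^0_tu(\Omega_0)=0$. By (\ref{inj}), $u=0$.

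{\em Step 4: the measure.} Let $m_K$ be Haar measure on $K$. Let $u_0$ be the restriction of $\delta_1\otimes h\,m_K$ to $\Sigma_0$, and put $\mu=(u_0,Su_0)\in Z$.

For $E=E(q,\tau,A)$, we have $T^0_tu_0(E)=0$ unless $\theta(t)_{<q}=\tau^{-1}$. This condition defines a coset of a closed subgroup that is not open, and so it holds only on a locally null set. By Dynkin's lemma, $t\mapsto T_t^0u_0(E)$ is almost everywhere constant for each $E\in\Sigma_0$.

Next, $\Lambda_{q,n}u_0=\widehat h(n)\delta_1$, so $S_{q,n}u_0=0$ unless $n_q=1$. By Remark \ref{indep}, every component with $n_q=1$ is weakly analytic for $T^1$. Thus $\mu$ is weakly analytic.

The bounded functional
$$\xi(u,y)=\sum_{\tau\in K_2}u(V(2,\tau))$$
is $T$-invariant, and $\xi(\mu)=1$. Let $D$ be one of the subgroups $C_\alpha$ or $D_\alpha$. Then $\xi(m_D*\mu)$ is the total mass of the atoms of the image of $m_D$ under $t\mapsto\theta(t)_{<2}$. This mass is $1$ if $D$ contains every $\gamma_r$ with $r<2$. Otherwise it is $0$, because a character $\gamma_r\notin D$ has infinite order modulo $D$, and so is uniformly distributed under $m_D$.

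There is no largest rational below $2$. So if $C_\alpha$ contains all these $\gamma_r$, then so does $D_\alpha$. The subgroup $C_0$ contains none of them. Hence $\xi(\mu_\alpha)=0$ for every $\alpha\in\Pi_0$, which proves (i).

For (ii), put $D=C_{\alpha_1}$, $\mu'=\mu-m_D*\mu$, and $T'_t=\overline{\gamma_1(t)}\,T_t$. The representation $T'$ inherits (\ref{comm}) and (A). The functions $t\mapsto T_t\mu'(A)$ have spectrum in $P\setminus D$, and $(P\setminus D)-\gamma_1\subset P$. So $\mu'$ is weakly analytic for $T'$. Also $\xi(\mu')=1$.

Let $u_1$ be the restriction of $m_K\otimes m_K$ to $\Sigma_0$. It vanishes on the generators, so $z_1=(u_1,0)$ is a nonzero $T$-invariant element of $Z$. The operator $\cP z=\xi(z)z_1$ commutes with $T'$, and $\cP\mu'=z_1$. Finally $T'_tz_1=\overline{\gamma_1(t)}z_1$ and $-\gamma_1\notin P$. So $\cP\mu'$ is weakly measurable but not weakly analytic. \qed

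Theorems \ref{main}, \ref{riesz} and \ref{counter} combine to give the characterization announced in the introduction.

\begin{cor}\label{dich}
The following conditions on $G$ and $P$ are equivalent.\\
(i) $\Pi$ is scattered.\\
(ii) For every representation satisfying (A), each weakly analytic measure is the unconditional sum of its blocks.\\
(iii) For every representation satisfying (A), each weakly measurable image of a weakly analytic measure under a bounded commuting operator is weakly analytic.
\end{cor}

\end{document}
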